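\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VC}{\mathtt{VC}}
\newcommand{\VCa}{\mathtt{VC}^{*\mathrm{a}}}
\newcommand{\TV}{\mathtt{TV}}
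\newcommand{\sd}{\mathtt{sd}}
\newcommand{\sds}{\mathtt{sd}_{\mathrm{simp}}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\disamb}{\mathtt{disamb}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{Spherical dimension and disambiguations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chornomaz, Moran, and Waknine that
classes of large spherical dimension and disambiguations of halfspaces with
margin exist under exactly the same bounds on the VC and dual antipodal VC
dimensions. Each direction takes one paragraph. A sphere of realizable
distributions becomes a disambiguation once every distribution is replaced by
one of its heavy atoms. A disambiguation becomes a sphere once it is read on the
vertices of a fine triangulation.

A variant of the argument shows that the simplicial, finitely supported, and
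infinitely supported spherical dimensions agree for every class. We also give a
short proof of the second structural theorem of the same paper: the space of
realizable distributions of an extremal class, other than the full cube,
deformation retracts onto its cubical complex.
\end{abstract}

\section{Introduction}\label{sec-intro}

The VC dimension of a concept class is the largest number of points on which the
class realizes every labeling. The realizable distributions on $d$ such points
form a sphere of dimension $d-1$, whose antipodal map flips the labels.
Chornomaz, Moran, and Waknine~\cite{CMW} proposed to measure a class by all of
its spheres of realizable distributions, whether or not they come from shattered
sets. Write $\Delta_\HH$ for the space of distributions realizable by $\HH$, and
$-\mu$ for the distribution $\mu$ with its labels flipped.

\begin{definition}[Spherical dimension, \cite{CMW}]
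For a class $\HH$ on a finite domain, $\sd(\HH)$ is the largest $n$ for which
some continuous $f\colon\Sp^n\to\Delta_\HH$ satisfies $f(-v)=-f(v)$ for all $v$.
\end{definition}

\noindent Section~\ref{sec-sd} extends this to arbitrary domains and recalls the
simplicial and infinitely supported versions, $\sds$ and $\sd_\infty$.

\subsection*{How the proofs can be simplified}

Our main goal is the main theorem of~\cite{CMW}, on disambiguations. We then
treat their theorem on extremal classes, which has the other long proof in that
paper. The two arguments are independent, and neither uses a result
of~\cite{CMW}.

\subsubsection*{Disambiguations of halfspaces with margin}

A linear classifier with margin is a partial function, as it leaves the points
near its hyperplane unlabeled. A \emph{disambiguation} of a class of partial
functions is a class of total functions containing an extension of each of them.
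Alon, Hanneke, Holzman, and Moran~\cite{AHHM} asked whether linear classifiers
with margin have disambiguations whose VC dimension is bounded independently of
the ambient dimension. For every fixed margin the answer is negative, by a recent
theorem of Bourneuf, Kiladjian, and Thomass\'e~\cite{BKT}; the analogue for the
Littlestone dimension was proved in~\cite{BHHLT-margin}. These results do not
cover margins that approach $1$ arbitrarily fast as the dimension grows. In that
regime, the following theorem turns the question into whether $\sds$ is bounded
by a function of $\VC$. Here $\VCa$ is the dual VC dimension with patterns
counted up to sign.

\begin{theorem}[Disambiguations and spherical dimension, \cite{CMW}]\label{th-main}
For all integers $a$, $b$, and $n\geq0$, these two statements are equivalent:
\begin{itemize}
\item some class with $\VC\leq a$ and $\VCa\leq b$ has $\sds\geq n$;
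\item some class with $\VC\leq a$ and $\VCa\leq b$ disambiguates the linear
classifiers on $\Sp^n$ with some margin smaller than $1$.
\end{itemize}
\end{theorem}

The theorem is discussed in~\cite{FHV,BKT}, but the only proof we know is the
original one. It passes through antipodal disambiguations of simplicial spheres.
To get there and back, it develops a symmetrization of classes, describes
disambiguations by open covers, and extends hypotheses from the vertices of a
complex to its polyhedron through a barycentric subdivision.

None of these three steps is needed. Given a sphere $f$ of distributions on $N$
points, choose an atom of $f(v)$ of mass at least $1/N$ for every $v$, with
opposite choices at opposite points. Let each concept label $v$ by whether it is
correct on that atom. The atom is also an atom of $f(u)$ for all $u$ close to
$v$, so a concept realizing $f(u)$ is positive near $u$ and negative near $-u$.
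This is a disambiguation. Conversely, given a disambiguation, triangulate $\Sp^n$
finely and send each pair of opposite vertices $x,-x$ to the examples
$(x,+1),(x,-1)$. This is a simplicial sphere.

The choice of a heavy atom is the classical idea of simplicial approximation
(see~\cite[Section~2.C]{Hatcher}), applied at every point of the sphere rather
than at the vertices of a triangulation. Pulling a class back along a map into
labeled examples, and the vertex map of the converse direction, both appear
in~\cite{CMW}. There the vertex map is applied to a symmetrized class; we observe
that it works for the disambiguation as given.

\subsubsection*{Extremal classes}

A class is \emph{extremal} if it has as many concepts as shattered sets. Its
\emph{cubical complex} $\CC_\E$ consists of the faces of the solid cube all of
whose vertices are concepts. Chase, Chornomaz, Hanneke, Moran, and
Yehudayoff~\cite{CCHMY} used this complex to bound the dual VC dimension of an
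extremal class by $2\VC+1$, and their bound was strengthened as follows.

\begin{theorem}[Extremal classes, \cite{CMW}]\label{th-extremal}
If $\E\subsetneq\{\pm1\}^m$ is extremal, then $\Delta_\E$ deformation retracts
onto $\CC_\E$ without identifying antipodal points. Every extremal class
satisfies $\sd(\E)\leq2\VC(\E)-1$.
\end{theorem}

The proof in~\cite{CMW} builds the retraction one vertex at a time. It relies on
the contractibility of the cubical complexes of extremal classes~\cite{CCMW}, and
it derives the bound from Jaworowski's coincidence theorem~\cite{Jaw}. A
different retraction, for which contractibility is again the key property, is
constructed in~\cite{BHHLT-extremal}. We instead start from the union of the
orthants of the concepts and push it outward, one coordinate at a time.
Extremality enters once, through the equality case of Pajor's inequality, and
contractibility is a consequence. The bound then follows from Borsuk's classical
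theorem.

\subsection*{What else the argument gives}

The authors of~\cite{CMW} expected that individual classes can separate their
three spherical dimensions. Replacing the heavy atom by a random example shows
that this does not happen.

\begin{theorem}\label{th-equal}
Every class $\HH$ satisfies $\sds(\HH)=\sd(\HH)=\sd_\infty(\HH)$.
\end{theorem}

\noindent The first equality is an instance of equivariant simplicial
approximation. We have not seen the second one elsewhere. We make no progress on
whether $\sd$ is bounded by a function of $\VC$.

\subsection*{Paper overview}

Sections~\ref{sec-prelim} and~\ref{sec-sd} fix the definitions, and
Section~\ref{sec-settings} describes the settings of Theorems~\ref{th-main}
and~\ref{th-extremal}. Appendix~\ref{sec-main-proof} proves
Theorem~\ref{th-main}, using no topology beyond uniform continuity and the
existence of fine triangulations. Appendix~\ref{sec-infinite} proves
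Theorem~\ref{th-equal}, and Appendix~\ref{sec-extremal-proofs} proves
Theorem~\ref{th-extremal}.

\section{Preliminaries}\label{sec-prelim}

We write $[m]=\{1,\dots,m\}$, $Y=\{-1,+1\}$, and $I=[-1,1]$. A map $f$ is
\emph{odd} if $f(-v)=-f(v)$ for all $v$.

\subsection{Learning theory toolbox}

A \emph{class} on a domain $X$ is a nonempty set $\HH\subseteq Y^X$, and its
elements are \emph{concepts}. It \emph{shatters} $A\subseteq X$ if every function
$A\to Y$ extends to a concept, and $\VC(\HH)$ is the supremum of the sizes of
finite shattered sets. Distinct concepts $h_1,\dots,h_k$ are \emph{dually
antipodally shattered} if every vector in $Y^k$ equals
$\pm(h_1(x),\dots,h_k(x))$ for some $x\in X$. The supremum of such $k$ is
$\VCa(\HH)$. Omitting the sign $\pm$ gives the dual VC dimension
$\VC^*(\HH)\leq\VCa(\HH)$.

An \emph{example} is a pair $e=(x,y)\in X\times Y$. We put
\[
-e=(x,-y),\qquad \hat h(e)=y\,h(x).
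\]
Thus $\hat h(e)=+1$ says that $h$ is \emph{correct} on $e$, and $\hat h$ is odd.
A finite set of examples is \emph{realizable} if some concept is correct on all
of them.

Distributions on $X\times Y$ are taken with respect to a $\sigma$-algebra on $X$
for which the concepts are measurable. If $e\sim\mu$, then $-\mu$ is the
distribution of $-e$, and the \emph{loss} $L_\mu(h)$ is the probability that
$\hat h(e)=-1$. The space $\Delta_\HH$ consists of the distributions with
$\inf_{h\in\HH}L_\mu(h)=0$, with the metric
$\TV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$. When $X$ is finite, $\mu\in\Delta_\HH$
exactly when the support of $\mu$ is realizable. So $\Delta_\HH$ is then the
simplicial complex whose simplices are the realizable sets.

\subsection{Topological toolbox}

Let $\Sp^n$ be the unit sphere in $\R^{n+1}$, and let
$B(u,\eps)=\{v\in\Sp^n:\|u-v\|\leq\eps\}$. A \emph{simplicial $n$-sphere} is a
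finite simplicial complex $\Q$ with a simplicial involution $v\mapsto-v$ of its
vertex set $V(\Q)$, such that no simplex contains a pair $v,-v$ and the
polyhedron of $\Q$ has an odd homeomorphism onto $\Sp^n$.

\begin{proposition}[Fine triangulations]\label{prop-fine}
For all $n\geq0$ and $\eps>0$ there is a simplicial $n$-sphere whose vertices lie
on $\Sp^n$, whose involution is the usual one, and in which any two vertices of a
simplex are at distance at most $\eps$.
\end{proposition}

This is standard. The iterated barycentric subdivisions of the boundary of the
crosspolytope are centrally symmetric, and the diameters of their simplices tend
to $0$ \cite[proof of Proposition~2.21]{Hatcher}. Project a sufficiently fine one
radially onto $\Sp^n$.

The rest of this subsection is needed only for extremal classes. A
\emph{deformation retraction} of a space $K$ onto $L\subseteq K$ is a homotopy
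$F_s\colon K\to K$, $s\in[0,1]$, which fixes $L$ pointwise, starts at the
identity, and ends with $F_1(K)=L$.

\begin{theorem}[Borsuk's theorem, see {\cite[\S4]{Deimling}}]\label{th-borsuk}
Let $U\subseteq\R^{n+1}$ be open and bounded, with $0\in U=-U$. If $k\leq n$,
then every continuous odd map $\partial U\to\R^k$ has a zero.
\end{theorem}

\section{Spherical dimensions}\label{sec-sd}

\begin{definition}[Three kinds of spheres, \cite{CMW}]
A class $\HH$ on $X$ admits
\begin{itemize}
\item an \emph{infinitely supported $n$-sphere} if there is a continuous odd map
$\Sp^n\to\Delta_\HH$;
\item a \emph{finitely supported $n$-sphere} if there is such a map for the
restriction of $\HH$ to a finite subset of $X$;
\item a \emph{simplicial $n$-sphere} if, for some simplicial $n$-sphere $\Q$, an
odd map $\beta\colon V(\Q)\to X\times Y$ sends every simplex to a realizable set.
This sphere is \emph{embedded} if $\beta$ is injective.
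\end{itemize}
The suprema of such $n$ are $\sd_\infty(\HH)$, $\sd(\HH)$, and $\sds(\HH)$,
respectively. Each is $-1$ if there is no such $n\geq0$.
\end{definition}

In~\cite{CMW} the maps are required to land in $\Delta_\HH\cap-\Delta_\HH$, which
is automatic for odd maps. Extending $\beta$ linearly gives a finitely supported
sphere, so $\sds\leq\sd\leq\sd_\infty$. By restriction to an equator, a class
with $\sd\geq n$ admits a finitely supported sphere of dimension exactly $n$.

\section{The two applications}\label{sec-settings}

\subsection{Disambiguations}

The linear classifier with normal $u\in\Sp^n$ and margin $\gamma\in(0,1)$ labels
$v\in\Sp^n$ by $\sign\langle u,v\rangle$ if $|\langle u,v\rangle|\geq\gamma$, and
is undefined otherwise. So it is $+1$ on $B(u,\eps)$ and $-1$ on the opposite
cap, where $\eps=\sqrt{2-2\gamma}$. The second statement of Theorem~\ref{th-main}
therefore refers to the following notion.

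\begin{definition}[Disambiguation]\label{def-disamb}
A class $\D$ on $\Sp^n$ \emph{disambiguates $\Sp^n$} if there is $\eps>0$ such
that, for every $u\in\Sp^n$, some $h\in\D$ is $+1$ on $B(u,\eps)$ and $-1$ on
$-B(u,\eps)$.
\end{definition}

We use a single operation on classes. For a class $\HH$ on $X$ and any map
$\varphi\colon Z\to X\times Y$, the \emph{pullback} of $\HH$ is the class
\[
\HH_\varphi=\{\hat h\circ\varphi: h\in\HH\}
\]
on $Z$. Restriction to a subdomain is the special case $\varphi(x)=(x,+1)$.

Three more terms from~\cite{CMW} are needed only to state the long form of the
theorem. A class is \emph{antipodal} if its concepts are odd. A class on $V(\Q)$
\emph{disambiguates $\Q$} if, for each simplex $s$, it has a concept that is $+1$
on $s$ and $-1$ on $-s$. Finally, $\disamb(\HH)$ is the supremum of those $n$ for
which $\HH_\varphi$ disambiguates $\Sp^n$ for some
$\varphi\colon\Sp^n\to X\times\{+1\}$.

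\subsection{Extremal classes}\label{sec-extremal}

For $\G\subseteq Y^m$, let $\sh(\G)$ be the family of sets shattered by $\G$,
with $\sh(\emptyset)=\emptyset$. We call $\G$ \emph{extremal} if
$|\sh(\G)|=|\G|$. To a class $\E\subseteq Y^m$ we attach two subsets of the solid
cube:
\begin{align*}
\OO_\E&=\{z\in I^m:\text{some $h\in\E$ has $h_iz_i\geq0$ for all $i$}\},\\
\CC_\E&=\text{the union of the faces of $I^m$ whose vertices all lie in $\E$}.
\end{align*}
The study of extremal classes through orthants goes back to
Lawrence~\cite{Lawrence}.

The embedding of $\CC_\E$ into $\Delta_\E$ used in~\cite{CMW} is an inclusion in
these coordinates. To see this, write partial hypotheses as vectors
$g\in\{-1,0,1\}^m$, with $0$ for ``undefined'', and order them by extension. The
barycentric subdivision $\Delta_{\E,1}$ of $\Delta_\E$ consists of the chains of
nonzero $g$ with some total extension in $\E$. The barycentric subdivision
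$\CC_{\E,1}$ of $\CC_\E$ consists of the chains of $g$ with all total extensions
in $\E$. Place each $g$ at the point $g\in I^m$. The chains of all nonzero $g$
then form the barycentric subdivision of $\partial I^m$. If $z$ is interior to
the simplex of a chain, then the largest element of the chain is $\sign z$. The
smallest one, which we denote $g(z)$, keeps just those coordinates of $z$ that
equal $\pm1$. Hence we can identify
\[
\Delta_\E=\OO_\E\cap\partial I^m,
\]
and flipping the labels becomes $z\mapsto-z$. If $\E\neq Y^m$, then $0$ is not a
vertex of $\CC_{\E,1}$, so $\CC_{\E,1}$ is a full subcomplex of $\Delta_{\E,1}$.
If $\E=Y^m$, then $\CC_\E=I^m$ and $\Delta_\E=\partial I^m$.

\appendix

\section{Proofs for disambiguations}

\subsection{The equivalence}\label{sec-main-proof}

\begin{lemma}[Pullbacks]\label{lem-pullback}
For every $\HH$ and $\varphi$, $\VC(\HH_\varphi)\leq\VC(\HH)$ and
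$\VCa(\HH_\varphi)\leq\VCa(\HH)$.
\end{lemma}
\begin{proof}
Write $\varphi(z)=(x_z,y_z)$, so that $\hat h(\varphi(z))=y_zh(x_z)$. If
$\HH_\varphi$ shatters $A$, then $(h(x_z))_{z\in A}$ ranges over all of $Y^A$, so
the points $x_z$, $z\in A$, are distinct and shattered by $\HH$. The pattern of
$\hat h_1\circ\varphi,\dots,\hat h_k\circ\varphi$ at $z$ is, up to sign, the
pattern of $h_1,\dots,h_k$ at $x_z$. This gives the second inequality.
\end{proof}

\begin{lemma}[From spheres to disambiguations]\label{lem-atom}
If $\sd(\HH)\geq n$, then $\HH_\varphi$ disambiguates $\Sp^n$ for some odd map
$\varphi\colon\Sp^n\to X\times Y$.
\end{lemma}
\begin{proof}
Let $f$ be an $n$-sphere of $\HH$ supported on $N$ points of $X$. Each $f(v)$ is
realizable, so it has at most $N$ atoms, and one of them, $\varphi(v)$, has mass
at least $1/N$. As $f$ is odd, we can make this choice at one point of each
antipodal pair and set $\varphi(-v)=-\varphi(v)$. By uniform continuity, there is
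$\eps>0$ such that $\TV(f(u),f(v))<1/N$ whenever $\|u-v\|\leq\eps$. Given $u$,
take $h\in\HH$ that is correct on the support of $f(u)$. For $v\in B(u,\eps)$,
the example $\varphi(v)$ has positive mass under $f(u)$. Hence
$\hat h(\varphi(v))=+1$ and $\hat h(\varphi(-v))=-1$.
\end{proof}

\begin{lemma}[From disambiguations to spheres]\label{lem-vertices}
If $\D$ disambiguates $\Sp^n$, then $\D$ admits an embedded simplicial
$n$-sphere.
\end{lemma}
\begin{proof}
Take $\eps$ from Definition~\ref{def-disamb} and $\Q$ from
Proposition~\ref{prop-fine}. Each simplex $s$ of $\Q$ lies in a cap $B(u,\eps)$,
so some $h_s\in\D$ is $+1$ on $s$ and $-1$ on $-s$. Choose one vertex $x$ from
each antipodal pair, and put $\beta(x)=(x,+1)$ and $\beta(-x)=(x,-1)$. This map
is odd and injective. If $x\in s$ then $h_s(x)=+1$, and if $-x\in s$ then
$h_s(x)=-1$. So $h_s$ is correct on $\beta(s)$.
\end{proof}

These lemmas prove Theorem~\ref{th-main}. We restate it with all the variants
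listed in~\cite[Appendix~C]{CMW}, and with one more, item~(a).

\begin{restated}{\ref{th-main}}[Long form]
Let $a$, $b$, and $n\geq0$ be integers. If one of the following exists with
$\VC\leq a$ and $\VCa\leq b$, then all of them do:
\begin{itemize}
\item[(a)] a class with $\sd\geq n$;
\item[(b)] an antipodal disambiguation of $\Sp^n$;
\item[(c)] a disambiguation of $\Sp^n$;
\item[(d)] a class admitting an embedded simplicial $n$-sphere;
\item[(e)] a class with $\sds\geq n$;
\item[(f)] an antipodal disambiguation of a simplicial $n$-sphere;
\item[(g)] a disambiguation of a simplicial $n$-sphere;
\item[(h)] a class with $\disamb\geq n$.
\end{itemize}
\end{restated}
\begin{proof}
Lemmas~\ref{lem-pullback} and~\ref{lem-atom} give (a)$\Rightarrow$(b), since a
pullback along an odd map is antipodal. Lemma~\ref{lem-vertices} gives
(c)$\Rightarrow$(d). The implications (b)$\Rightarrow$(c) and
(d)$\Rightarrow$(e)$\Rightarrow$(a) are immediate. This proves
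(e)$\Leftrightarrow$(c), the statement in the introduction.

For the remaining variants, restricting to the vertices of a fine triangulation
gives (b)$\Rightarrow$(f), and (f)$\Rightarrow$(g) is immediate. The map $\beta$
of Lemma~\ref{lem-vertices} needs only the concepts $h_s$, so it gives
(g)$\Rightarrow$(d). Taking $\varphi(v)=(v,+1)$ gives (c)$\Rightarrow$(h).
Lemma~\ref{lem-pullback} and restriction to an equator give (h)$\Rightarrow$(c).
\end{proof}

The long form in~\cite{CMW} also records two intermediate claims, and both can be
read off here. First, a disambiguation of $\Q$ still admits an embedded
simplicial $n$-sphere after it is restricted to any set of representatives of the
antipodal pairs, because $\beta$ uses no other points. Second, if
$\beta\colon V(\Q)\to X\times Y$ is a simplicial sphere of $\HH$, then
$\HH_\beta$ is an antipodal disambiguation of $\Q$. Indeed, if $h$ is correct on
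$\beta(s)$, then the odd function $\hat h\circ\beta$ is $+1$ on $s$.

\subsection{Infinitely supported spheres}\label{sec-infinite}

A general distribution may have no atoms. Instead, we choose an example at random
and arrange that only a bounded number of concepts have to be tested on it.

\begin{lemma}\label{lem-random}
The conclusion of Lemma~\ref{lem-atom} holds whenever $\sd_\infty(\HH)\geq n$.
\end{lemma}
\begin{proof}
Let $f\colon\Sp^n\to\Delta_\HH$ be continuous and odd, and put $M=5^{n+1}$.
Choose $\eps>0$ such that $\TV(f(u),f(v))<1/(4M)$ whenever $\|u-v\|\leq2\eps$.
Let $P\subseteq\Sp^n$ be a maximal set with pairwise distances greater than
$\eps$. Every point of $\Sp^n$ is within $\eps$ of $P$. Every cap $B(v,2\eps)$
contains at most $M$ points of $P$, because the balls of radius $\eps/2$ around
these points are disjoint and lie in a ball of radius $5\eps/2$ in $\R^{n+1}$.
For $p\in P$, choose $h_p\in\HH$ with $L_{f(p)}(h_p)<1/(4M)$. Then
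$L_{f(v)}(h_p)<1/(2M)$ for all $v\in B(p,2\eps)$.

For each antipodal pair $v,-v$, draw $e\sim f(v)$, so that $-e\sim f(-v)$.
Consider the conditions
\[
\hat h_p(e)=+1\ \text{ for }p\in P\cap B(v,2\eps),\qquad
\hat h_p(-e)=+1\ \text{ for }p\in P\cap B(-v,2\eps).
\]
There are at most $2M$ of them, and each fails with probability less than
$1/(2M)$. So some $e$ satisfies them all, and we set $\varphi(v)=e$ and
$\varphi(-v)=-e$. Now the odd function $\hat h_p\circ\varphi$ is $+1$ on
$B(p,2\eps)$, and every cap $B(u,\eps)$ lies in one of these larger caps.
\end{proof}

\begin{restated}{\ref{th-equal}}
Every class $\HH$ satisfies $\sds(\HH)=\sd(\HH)=\sd_\infty(\HH)$. For $n\geq0$,
this value is at least $n$ if and only if some pullback of $\HH$ disambiguates
$\Sp^n$.
\end{restated}
\begin{proof}
If $\sd_\infty(\HH)\geq n$, then a pullback of $\HH$ disambiguates $\Sp^n$ by
Lemma~\ref{lem-random}. If $\HH_\varphi$ disambiguates $\Sp^n$, then it admits a
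simplicial $n$-sphere $\beta$ by Lemma~\ref{lem-vertices}. The map
$(v,\pm1)\mapsto\pm\varphi(v)$ is odd, and $\hat h\circ\varphi$ is correct on
$(v,\pm1)$ exactly when $h$ is correct on $\pm\varphi(v)$. Composing $\beta$ with
this map gives $\sds(\HH)\geq n$. Since $\sds\leq\sd\leq\sd_\infty$, both claims
follow.
\end{proof}

\section{Proofs for extremal classes}\label{sec-extremal-proofs}

\subsection{Halves of an extremal class}

The next lemma is well known (see~\cite{BR,BCDK}). It is the equality case in the
usual proof of Pajor's inequality~\cite{Pajor}.

\begin{lemma}\label{lem-halves}
Let $\G\subseteq Y^m$ be extremal, let $k\in[m]$, and put
$\G^\pm=\{h\in\G:h_k=\pm1\}$. Then $\G^+$ and $\G^-$ are extremal, and every set
that is shattered by $\G$ and avoids $k$ is shattered by one of them.
\end{lemma}
\begin{proof}
For any $\G\subseteq Y^m$, the family $\sh(\G)$ contains the members of
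$\sh(\G^+)\cup\sh(\G^-)$, which avoid $k$, and the sets $A\cup\{k\}$ for
$A\in\sh(\G^+)\cap\sh(\G^-)$. Hence $|\sh(\G)|\geq|\sh(\G^+)|+|\sh(\G^-)|$.
Induction on $|\G|$, splitting along a nonconstant coordinate, gives
$|\sh(\G)|\geq|\G|$ for every $\G$. For extremal $\G$ and any $k$ we get
\[
|\G|=|\sh(\G)|\geq|\sh(\G^+)|+|\sh(\G^-)|\geq|\G^+|+|\G^-|=|\G|.
\]
So both halves are extremal, and the sets listed above exhaust $\sh(\G)$.
\end{proof}

By repeated use of the lemma, fixing any number of coordinates in an extremal
class $\E$ leaves it extremal. Also, if $\E$ shatters $A$, then all the
coordinates outside $A$ can be fixed so that $A$ stays shattered. Conversely, the
free coordinates of a face of $\CC_\E$ form a shattered set. Thus
$\dim\CC_\E=\VC(\E)$.

\subsection{Retraction, one coordinate at a time}

\begin{proposition}\label{prop-retract}
For an extremal class $\E\subseteq Y^m$, there is a deformation retraction $F$ of
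$\OO_\E$ onto $\CC_\E$ that never changes a coordinate equal to $\pm1$.
\end{proposition}
\begin{proof}
For $0\leq k\leq m$, let $K_k$ be the set of $z\in I^m$ with the following
property:
\begin{quote}
for every $c\in Y^k$ such that $c_i=z_i$ whenever $i\leq k$ and $|z_i|=1$, some
$h\in\E$ has $h_i=c_i$ for $i\leq k$ and $h_iz_i\geq0$ for $i>k$.
\end{quote}
Then $K_0=\OO_\E$ and $K_m=\CC_\E$; see Figure~\ref{fig-steps}. Cut $I^m$ into
cells by the coordinate hyperplanes. The property depends only on the open cell
containing $z$, and it can only get weaker on the boundary of that cell. So each
$K_k$ is a subcomplex. It suffices to retract $K_{k-1}$ onto $K_k$ in the
required way.

Write $z=(z',t)$, where $t=z_k$. Put $P^\pm=\{z':(z',\pm1)\in K_k\}$ and
$R=P^+\cap P^-$; these are subcomplexes of $I^{m-1}$. We claim that
\begin{align}
K_k&=(P^+\times\{1\})\ \cup\ (R\times I)\ \cup\ (P^-\times\{-1\}),\label{eq-after}\\
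K_{k-1}&=(P^+\times[0,1])\ \cup\ (P^-\times[-1,0]).\label{eq-before}
\end{align}
Equation~\eqref{eq-after} holds because both values of $c_k$ are allowed when
$|t|<1$. Equation~\eqref{eq-before} holds at $t\neq0$ because $h_kt\geq0$ then
means $h_k=\sign t$. For $t=0$, let $A=\{i<k:|z_i|<1\}$, and let $\G$ consist of
those $h\in\E$ with $h_i=z_i$ for $i\in[k-1]\setminus A$ and $h_iz_i\geq0$ for
$i>k$. Then $(z',0)\in K_{k-1}$ says that $\G$ shatters $A$, and $z'\in P^\pm$
says that $\G^\pm$ does. As $\G$ is obtained from $\E$ by fixing coordinates, it
is extremal, and Lemma~\ref{lem-halves} gives~\eqref{eq-before}.

Now retract $P^+\times[0,1]$ onto $(P^+\times\{1\})\cup(R\times[0,1])$ in the
standard way~\cite[Proposition~0.16]{Hatcher}. Namely, take the closed cells
$\sigma$ of $P^+$ that are not in $R$, in order of decreasing dimension. Push
$\sigma\times[0,1]$ onto $(\sigma\times\{1\})\cup(\partial\sigma\times[0,1])$
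along the rays from the point $(\text{center of }\sigma,-1)$, and fix everything
else. Treat $P^-\times[-1,0]$ symmetrically. The two halves meet in
$R\times\{0\}$, which stays fixed, so we obtain a deformation retraction of
$K_{k-1}$ onto $K_k$. A point $(z',t)$ moves in the step for $\sigma$ only if
$|t|<1$ and $z'$ is in the relative interior of $\sigma$. In that case every
coordinate of $z'$ equal to $\pm1$ is constant on $\sigma$, so it does not
change.
\end{proof}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[thick,fill=blue!15] (-1,-1)--(0,-1)--(0,0)--(1,0)--(1,1)--(-1,1)--cycle;
\node at (0,-1.5) {$K_0=\OO_\E$};
\end{scope}
\draw[->] (1.5,0)--(2.5,0);
\begin{scope}[xshift=4cm]
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[thick,fill=blue!15] (-1,0) rectangle (1,1);
\draw[thick] (-1,-1)--(-1,0);
\node at (0,-1.5) {$K_1$};
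\end{scope}
\draw[->] (5.5,0)--(6.5,0);
\begin{scope}[xshift=8cm]
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[ultra thick,blue] (-1,-1)--(-1,1)--(1,1);
\node at (0,-1.5) {$K_2=\CC_\E$};
\end{scope}
\end{tikzpicture}
\caption{The two steps for $\E=\{{-}{-},\,{-}{+},\,{+}{+}\}$. The first
coordinate is horizontal.}
\label{fig-steps}
\end{figure}

Since $\OO_\E$ is star-shaped about the origin, the proposition also shows that
$\CC_\E$ is contractible.

\subsection{The bound on the spherical dimension}

\begin{restated}{\ref{th-extremal}}[Long form]
Let $\E\subseteq Y^m$ be an extremal class, and let $d=\VC(\E)=\dim\CC_\E$.
\begin{enumerate}
\item If $\E\neq Y^m$, then $\Delta_\E$ deformation retracts onto $\CC_\E$ so
that each point $z$ stays in the subcomplex of $\Delta_{\E,1}$ spanned by the
extensions of $g(z)$.
\item The final map $r\colon\Delta_\E\to\CC_\E$, or the inclusion if $\E=Y^m$,
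satisfies $r(z)\neq r(-z)$ whenever $z,-z\in\Delta_\E$.
\item Every class $\HH\subseteq\E$ has $\sd(\HH)\leq2d-1$, and
$\VC^*(\E)\leq\VCa(\E)\leq2d+1$.
\end{enumerate}
\end{restated}
\begin{proof}
Take $F$ from Proposition~\ref{prop-retract}, and let
$r=F_1\colon\OO_\E\to\CC_\E$.

\emph{(1) and (2).} A point $z\in\Delta_\E=\OO_\E\cap\partial I^m$ stays in the
intersection of $\OO_\E$ with the smallest face of $I^m$ containing $z$. By
Section~\ref{sec-extremal}, this intersection is the subcomplex in~(1). Some
coordinate $z_i$ equals $\pm1$, and then $r(z)_i=z_i$ while $r(-z)_i=-z_i$.

\emph{(3).} As $\Delta_\HH\subseteq\Delta_\E$, it is enough to consider a
continuous odd map $f\colon\Sp^n\to\OO_\E\cap\partial I^m$. Extend it to a map
from the closed unit ball to $\OO_\E$ by $f(tu)=tf(u)$, $t\in[0,1]$, and define
the continuous odd map
\[
\psi(p)=r(f(p))-r(f(-p))\in\R^m.
\]
A point of $\CC_\E$ has at most $d$ coordinates different from $\pm1$, so all but
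at most $2d$ coordinates of $\psi(p)$ lie in $\{0,\pm2\}$. We have $\psi(0)=0$,
and $\|\psi\|_\infty=2$ on $\Sp^n$ by the proof of~(2). Hence
$U=\{p:\|\psi(p)\|_\infty<1\}$ is a bounded symmetric open neighborhood of $0$ in
$\R^{n+1}$. For $p\in\partial U$ we have $\|\psi(p)\|_\infty=1$, so $\psi(p)$ is
nonzero and has at most $2d$ nonzero coordinates. Any $2d$ or fewer columns of
the Vandermonde matrix $W=(j^{\,i})_{0\leq i<2d,\ j\in[m]}$ are linearly
independent. Thus the odd map $W\psi\colon\partial U\to\R^{2d}$ has no zero, and
Theorem~\ref{th-borsuk} gives $n\leq2d-1$.

The dual bound follows by the argument of~\cite{CMW}, which we include for
completeness. Let $h_1,\dots,h_k\in\E$, with $k\geq2$, be dually antipodally
shattered. For each nonempty proper subset $S\subset[k]$, there is an example
$\beta(S)$ on which $h_i$ is correct exactly when $i\in S$, and we can choose
these with $\beta([k]\setminus S)=-\beta(S)$. The chains of such subsets, with
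complementation, form a simplicial $(k-2)$-sphere: place $S$ at
$\mathbf 1_S-\frac{|S|}{k}\mathbf 1$ in the hyperplane of $\R^k$ with coordinate
sum zero, and project radially. The image of a chain is realized by $h_i$, for
any $i$ in its smallest set. Therefore $k-2\leq\sd(\E)\leq2d-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHM}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
A theory of PAC learnability of partial concept classes.
In \emph{Proceedings of FOCS 2021}.

\bibitem{BCDK}
H.-J.~Bandelt, V.~Chepoi, A.~Dress, and J.~Koolen.
Combinatorics of lopsided sets.
\emph{European Journal of Combinatorics}, 27, 2006.

\bibitem{BHHLT-margin}
A.~Blondal, H.~Hatami, P.~Hatami, C.~Lalov, and S.~Tretiak.
Borsuk--Ulam and replicable learning of large-margin halfspaces.
arXiv:2503.15294, 2025.

\bibitem{BHHLT-extremal}
A.~Blondal, H.~Hatami, P.~Hatami, C.~Lalov, and S.~Tretiak.
Simplicial covering dimension of extremal concept classes.
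arXiv:2511.11819, 2025.

\bibitem{BR}
B.~Bollob\'as and A.~J.~Radcliffe.
Defect Sauer results.
\emph{Journal of Combinatorial Theory, Series A}, 72, 1995.

\bibitem{BKT}
R.~Bourneuf, A.~Kiladjian, and S.~Thomass\'e.
Ramsey obstructions to disambiguation.
arXiv:2609.16359, 2026.

\bibitem{CCMW}
J.~Chalopin, V.~Chepoi, S.~Moran, and M.~K.~Warmuth.
Unlabeled sample compression schemes and corner peelings for ample and maximum
classes.
\emph{Journal of Computer and System Sciences}, 127, 2022. arXiv:1812.02099.

\bibitem{CCHMY}
Z.~Chase, B.~Chornomaz, S.~Hanneke, S.~Moran, and A.~Yehudayoff.
Dual VC dimension obstructs sample compression by embeddings.
arXiv:2405.17120, 2024.

\bibitem{CMW}
B.~Chornomaz, S.~Moran, and T.~Waknine.
Spherical dimension.
arXiv:2503.10240, 2025.

\bibitem{Deimling}
K.~Deimling.
\emph{Nonlinear Functional Analysis}.
Springer, 1985.

\bibitem{FHV}
F.~Frick, K.~Hosseini, and A.~Vasileuski.
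A $\mathbb{Z}_2$-topological framework for sign-rank lower bounds.
arXiv:2604.01510, 2026.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{Jaw}
J.~Jaworowski.
Periodic coincidence for maps of spheres.
\emph{Kobe Journal of Mathematics}, 17, 2000.

\bibitem{Lawrence}
J.~Lawrence.
Lopsided sets and orthant-intersection by convex sets.
\emph{Pacific Journal of Mathematics}, 104, 1983.

\bibitem{Pajor}
A.~Pajor.
\emph{Sous-espaces $\ell_1^n$ des espaces de Banach}.
Hermann, 1985.

\end{thebibliography}

\end{document}
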